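\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lp}{\mathsf p}
\newcommand{\lqq}{\mathsf q}
\newcommand{\lr}{\mathsf r}
\newcommand{\lx}{\mathsf x}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title{\bf A characterization of $K_{2,t}$-minor-free graphs with polynomial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the $K_{2,t}$-minor-free graphs for every $t\ge3$. A
$3$-connected graph is $K_{2,t}$-minor-free if and only if it arises from a
$K_{2,t}$-minor-free \emph{template} on at most $t^C$ vertices by rewriting
designated fans and ladder-like strips. Here $C$ is an absolute constant, and
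it cannot be less than $\log_23$. The same statement holds with edge weights,
and the $2$-connected $K_{2,t}$-minor-free graphs are exactly those assembled
from these weighted graphs and certain weighted triangles by a weighted
$2$-sum. The main tool is a polynomial bound for bonds: every $3$-connected
graph on $n$ vertices has a bond with at least $\frac12(n/2)^{1/16}$ edges. We
deduce that a $3$-connected $K_{2,t}$-minor-free graph has at most
$5n/2+t^{O(1)}$ edges, and that a $5$-connected one has at most $t^{O(1)}$
vertices.
\end{abstract}

\section{Introduction}

Structure theorems for graphs with an excluded minor tend to be of two kinds.
Those in the tradition of Wagner describe a class exactly, but only when the
excluded graph is small. Those in the tradition of Robertson and Seymour
allow large excluded graphs, but describe the class approximately. For the
graphs $K_{2,t}$ we give a description that is exact, holds for every $t$, and
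has an unstructured part of size polynomial in $t$.

Our starting point is the theorem of Ellingham, Marshall, Ozeki and
Tsuchiya~\cite{EMOT} for $t=4$. They showed that, apart from nine small
graphs, the $3$-connected $K_{2,4}$-minor-free graphs are wheels and certain
graphs made from two fans. They then obtained the $2$-connected ones, the
main construction being to substitute outerplanar graphs for the edges of a
\emph{subdividable} set.

Several extensions are known. Marshall, Yepremyan and Gaslowitz~\cite{MYG}
determined the planar $4$-connected $K_{2,5}$-minor-free graphs, and
O'Connell~\cite{OC} the $3$-connected $K_{1,1,4}$-minor-free graphs. For
general $t$, Ding~\cite{Ding} proved an approximate structure theorem. In
particular, every $3$-connected $K_{2,t}$-minor-free graph is a graph of
bounded order with fans and strips attached; the bound comes from Ramsey-type
arguments. Solava~\cite{Sol} refined Ding's description into necessary and
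sufficient conditions in the $3$- and $4$-connected cases. These two works are
the closest to ours. Bousquet, Pierron and Wesolek~\cite{BPW} reproved and
strengthened Ding's corollary that $5$-connected $K_{2,t}$-minor-free graphs
have bounded order, with a bound doubly exponential in $t$. We know of no
earlier polynomial bound, even in that special case.

Theorem~\ref{thm:main3} characterizes the $3$-connected graphs in terms of
templates with at most $t^C$ vertices. It also characterizes their admissible
edge weightings, which generalize subdividable sets.
Theorem~\ref{thm:main} then characterizes all $K_{2,t}$-minor-free graphs,
with no connectivity assumption. We bound the templates and do not list them,
so for $t=4$ the description in~\cite{EMOT} remains the more explicit one. We
have not optimized $C$, and our proof gives a value of a few thousand.

The polynomial bound rests on a theorem about bonds, that is, minimal edge
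cuts. Ding, Dziobiak and Wu~\cite{DDW} proved that a $3$-connected graph on
$n$ vertices has a bond of size at least $\frac2{17}\sqrt{\log n}$. A bound of
order $n^{\log_32}$ has been conjectured (see~\cite{Duarte,Flynn}); for planar
graphs it follows by duality from a theorem of Chen and Yu~\cite{CY}.
Theorem~\ref{thm:bond} gives $\frac12(n/2)^{1/16}$ for all $3$-connected
graphs. This is short of the conjectured exponent, but it appears to be the
first polynomial bound.

\smallskip
We use the following conventions. Graphs are finite and simple, $t\ge3$ is an
integer, and constants implied by $O(\cdot)$ are absolute. A vertex set is
\emph{connected} if it is nonempty and induces a connected subgraph. A
\emph{$2$-separation} of $G$ is a pair of edge-disjoint subgraphs with union
$G$ that share exactly two vertices and each have a further vertex. As
in~\cite{EMOT}, a $K_{2,k}$ minor can be represented by a \emph{model}
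$(R_1,R_2;S)$: three disjoint vertex sets such that $R_1$ and $R_2$ are
connected, $|S|=k$, and each vertex of $S$ has a neighbor in both $R_1$ and
$R_2$. We call the vertices of $R_1$ \emph{red} and those of $R_2$
\emph{blue}.

A \emph{weighted graph} $G$ has a nonnegative integer $w(e)$ on each edge $e$.
Form $\widehat G$ by adding, for each edge $xy$, a set of $w(xy)$
\emph{auxiliary} vertices adjacent to $x$ and $y$ only. We call $G$
\emph{$t$-free} if $\widehat G$ has no $K_{2,t}$ minor; all weights are then
less than $t$. An ordinary graph has all weights $0$, so it is $t$-free
exactly when it is $K_{2,t}$-minor-free. The subdividable sets
of~\cite{EMOT} correspond to the $4$-free weightings with values in $\{0,1\}$.
In a model of $K_{2,t}$ we may assume that no auxiliary vertex is colored.
Indeed, since $t\ge3$, a colored auxiliary vertex has a neighbor of its own
color, and since its two neighbors are adjacent it can be dropped.

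Section~\ref{sec:3} treats $3$-connected weighted graphs and contains the
theorem on bonds. Section~\ref{sec:2} passes to $2$-connected graphs and then
to all graphs. Section~\ref{sec:cons} gives applications and a lower bound on
$C$.

\section{The $3$-connected case}\label{sec:3}

We first define strips and determine when they can be rewritten safely. We
then find large bonds, and use them to show that all but polynomially many
vertices lie inside strips.

\subsection{Strips and templates}

Our strips are essentially the fans and strips of~\cite{Ding}, with weights
added. We encode them by words over the alphabet
\[
\Sigma=\{\lp_i,\lqq_i:0\le i<t\}\cup\{\lr,\lx\}.
\]
A word $\omega$ defines a weighted graph $H(\omega)$. Start with two vertices
$(p,q)$, the \emph{current pair}, and read the letters in order.
\begin{itemize}
\item $\lp_i$ adds a vertex $p'$ and an edge $pp'$ of weight $i$. The current
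pair becomes $(p',q)$.
\item $\lqq_i$ adds a vertex $q'$ and an edge $qq'$ of weight $i$. The current
pair becomes $(p,q')$.
\item $\lr$ adds the edge $pq$ with weight $0$, if it is not already present.
\item $\lx$ adds vertices $p',q'$ and edges $pp',qq',pq',qp'$ of weight $0$.
The current pair becomes $(p',q')$.
\end{itemize}
The edges $pp'$ form a path, possibly trivial, as do the edges $qq'$. These
paths are the \emph{rails}, and the other edges are \emph{rungs}. The at most
four ends of the rails are \emph{corners}, and the other vertices are
\emph{interior}. If one rail is trivial we have a \emph{fan}.

A \emph{strip} of a weighted graph $G$ is a weighted subgraph $H(\omega)$ that
contains all edges of $G$ incident with its interior vertices. We always
describe a given strip by a word without two consecutive letters $\lr$. Strips
are \emph{independent} if they are edge-disjoint and no interior vertex of one
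belongs to another. A \emph{factor} of a word consists of consecutive letters,
whereas a \emph{subword} is any subsequence. Disjoint factors of the word of a
strip define independent strips.

Now let $P,Q$ be any two disjoint paths, each ordered from one end, with some
edges between them, again called rungs. Rungs $pq$ and $p'q'$ \emph{cross} if
$p<p'$ on $P$ and $q'<q$ on $Q$. The crossing is \emph{wide} unless
$pp'\in E(P)$ and $q'q\in E(Q)$. To \emph{switch} at a crossing is to delete
the edges and inner vertices of $P[p,p']$ and $Q[q',q]$ and add the two rungs.
This produces two new disjoint paths; compare~\cite{BPW,Ding}.

\begin{lemma}\label{lem:cross}
Let $H$ be the unweighted graph formed by $P$, $Q$ and the rungs.

(i) If there is no wide crossing, then $H=H(\omega)$ for some $\omega$, with
rails $P$ and $Q$.

(ii) Suppose that $P_1,\dots,P_t$ and $Q_1,\dots,Q_t$ are disjoint subpaths
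occurring in this order on $P$ and on $Q$, and that each $P_i\cup Q_i$
contains the four ends of a wide crossing. Then $H$ has a $K_{2,t}$ minor.
\end{lemma}

\begin{proof}
(i) Use induction on the number of edges, the edgeless case being trivial. Let
$p,q$ be the first vertices. If $pq$ is a rung, begin with $\lr$. Otherwise,
if one path is nontrivial and its first vertex meets no rung, begin with
$\lp_0$ or $\lqq_0$. In the remaining case both $p$ and $q$ meet rungs, and
each rung at $p$ crosses each rung at $q$. No crossing is wide, so we can
begin with $\lx$.

(ii) Switch at all $t$ crossings. At each crossing both deleted subpaths join
one new path to the other, and at least one has an inner vertex.
\end{proof}

If $\omega$ and $\omega'$ have the same set of letters, we can \emph{replace}
a strip $H(\omega)$ by $H(\omega')$: delete its edges and interior vertices,
and attach $H(\omega')$ at the corresponding corners. We allow only
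replacements that create no parallel edges. Let $\Sub(\omega)$ be the set of
subwords of $\omega$ of length at most $49$.

\begin{lemma}\label{lem:replace}
Let $G'$ be obtained from $G$ by replacing a strip $H(\omega)$ by
$H(\omega')$, where $\Sub(\omega)\subseteq\Sub(\omega')$. If $G'$ is $t$-free,
then so is $G$.
\end{lemma}

\begin{proof}
For a word $\alpha$ using only letters of $\omega$, let $M(\alpha)$ be the
graph obtained from $\widehat G$ by putting $\widehat{H(\alpha)}$ in place of
$\widehat{H(\omega)}$. Here we identify the ends of a rail that has become
trivial, and we discard loops and repeated edges. Omitting a letter amounts to
deleting its rungs and auxiliary vertices and contracting its rail edges. Thus
$M(\alpha)$ is a minor of $M(\alpha')$ whenever $\alpha$ is a subword of
$\alpha'$.

Suppose that $G$ is not $t$-free, and let $\alpha$ be a shortest subword of
$\omega$ such that $M(\alpha)$ has a model $(R_1,R_2;S)$ of $K_{2,t}$. It
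suffices to prove $|\alpha|\le49$, since then $M(\alpha)$ is a minor of
$M(\omega')=\widehat{G'}$. Assume that no auxiliary vertex of the strip is
colored.

Index the successive current pairs by $0,\dots,|\alpha|$, and let the
\emph{type} of a pair be the set of colors appearing on it. The pairs meeting
a connected subgraph of $H(\alpha)$ form an interval. Each component of the
red part of $H(\alpha)$ either contains a corner or is all of $R_1$. So the
pairs containing a red vertex form an interval, or the union of an initial and
a final interval. The same holds for blue. Hence at most four letters change
the type. The other letters form at most five factors, each of constant type.
Let $\phi$ be one of them.

Suppose that both colors occur in the type of $\phi$. Then every pair has one
vertex of each color. So every letter $\lp_i$ or $\lqq_i$ of $\phi$ creates a
monochromatic edge, and no vertex of $\widehat{H(\phi)}$ lies in $S$. If the
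two ends of a rail of $H(\phi)$ have the same color, the model survives the
deletion of $\phi$. If not, then $\phi$ contains $\lx$, and the model survives
when $\phi$ is shortened to $\lx$. Thus $|\phi|\le1$.

Now suppose that a color, say blue, does not occur. Then only corners of
$H(\phi)$ can lie in $S\cap V(\widehat{H(\phi)})$. Set aside the at most four
letters creating the first or last edge of a rail of $H(\phi)$, and let $\psi$
be one of the at most five factors that remain. No end of a rail edge of
$\psi$ is blue or in $S$. The model therefore survives if we delete the
auxiliary vertices of $\psi$ and contract its rail edges, coloring a merged
vertex red when one of its constituents is red. All rungs of $\psi$ now
coincide. The resulting graph is a minor of the one obtained by shortening
$\psi$ to one of its letters $\lr$ or $\lx$, or to the empty word if it has no
such letter. Thus $|\psi|\le1$ and $|\phi|\le9$.

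It follows that $|\alpha|\le4+5\cdot9=49$.
\end{proof}

Let $\Gamma\subseteq\Sigma$ contain a letter other than $\lr$. List its
letters in a fixed order, with $\lr$ last if present. Repeat this list $50$
times, and delete the final letter if it is $\lr$. Call the result
$\zeta_\Gamma$. Every word over $\Gamma$ of length at most $49$ is a subword
of $\zeta_\Gamma$, and no edge of $H(\zeta_\Gamma)$ joins two corners.

A \emph{template} is a weighted graph with a designated, possibly empty,
family of independent strips $H(\zeta_{\Gamma_1}),\dots,H(\zeta_{\Gamma_m})$.
An \emph{expansion} of the template is obtained by replacing each
$H(\zeta_{\Gamma_i})$ by $H(\omega_i)$, where $\omega_i$ is any word whose set
of letters is $\Gamma_i$. For example, $\Gamma=\{\lp_0,\lr\}$ allows fans of
any length, and $\Gamma=\{\lp_0,\lqq_0,\lr\}$ allows two rails of any positive
lengths with any nonempty set of noncrossing rungs. Expansions of fans were
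studied in~\cite{OC,Sol}. Lemma~\ref{lem:replace}, applied to one strip at a
time, gives the following.

\begin{corollary}\label{cor:expand}
Every expansion of a $t$-free template is $t$-free.
\end{corollary}

To recover a template from a graph we use a standard observation from Simon's
theory of subwords~\cite{Simon}.

\begin{lemma}\label{lem:simon}
Every word $\omega$ over $\Sigma$ can be written as
$\phi_0a_1\phi_1\cdots a_m\phi_m$, with $a_i\in\Sigma$ and
$m\le|\Sigma|^{50}$, so that $\Sub(\omega)$ is unchanged when each $\phi_i$ is
replaced by any word with the same set of letters.
\end{lemma}

\begin{proof}
For a word $\alpha$ and a letter $a$, the set $\Sub(\alpha a)$ contains
$\Sub(\alpha)$ and is determined by $\Sub(\alpha)$ and $a$. Read $\omega$ from
the left, and let $a_1,\dots,a_m$ be the occurrences at which this set grows.
It has at most $|\Sigma|^{50}$ members. Each letter of $\phi_i$ fixes the set
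reached just before $\phi_i$, and hence so does any word in these letters.
\end{proof}

\subsection{Large bonds}

In this subsection graphs are unweighted and no minor is excluded. We regard
a \emph{bond} of a connected graph $G$ as a partition $(A,B)$ of $V(G)$ into
two connected sets. Its \emph{edges} are those between $A$ and $B$, its
\emph{size} is their number, and its \emph{boundary} is the set of their ends.
Any two disjoint connected sets extend to a bond.

The \emph{cycle rank} of a connected graph is $\mu(G)=|E(G)|-|V(G)|+1$. It is
additive over blocks, monotone under taking connected subgraphs, and unchanged
by subdivision. We write $\mu(A)$ for $\mu(G[A])$. A bond $(A,B)$ of size $s$
satisfies
\begin{equation}\label{eq:mu}
\mu(G)=\mu(A)+\mu(B)+s-1.
\end{equation}

In a subdivision of a $3$-connected graph, the paths corresponding to the
original edges are \emph{segments}. We use three classical facts.
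\begin{itemize}
\item[(F1)] If two vertices of such a subdivision lie on no common segment,
then joining them by a new path gives another subdivision of a $3$-connected
graph~\cite{BG}.
\item[(F2)] Every $2$-connected graph has a tree-decomposition in which
adjacent bags share exactly two vertices and each torso is a cycle or is
$3$-connected~\cite{TutteC}. The \emph{torso} of a bag is the subgraph it
induces, with an edge added on each pair shared with an adjacent bag.
\item[(F3)] If $e$ is an edge of a $3$-connected graph $G$ on at least five
vertices, then $G/e$ is $3$-connected or $G\backslash e$ is a subdivision of a
$3$-connected graph. This is the graph form of Bixby's lemma~\cite{Bixby}.
\end{itemize}
We also need a version of Tutte's lemma on nonseparating
paths~\cite{TutteD}, and include the usual proof.

\begin{lemma}\label{lem:path}
Let $D$ be a connected set in a $3$-connected graph $G$, and let $a,b$ lie in
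one component of $G-D$. Then $G-D$ has an induced $ab$-path $P$ such that
$G-V(P)$ is connected.
\end{lemma}

\begin{proof}
Choose an induced $ab$-path $P$ in $G-D$ so that the component $L$ of $G-V(P)$
containing $D$ is largest. For any other component $L'$, no vertex strictly
between two neighbors of $L'$ on $P$ has a neighbor in $L$. Otherwise,
rerouting through $L'$ and shortening to an induced path would enlarge $L$. If
such an $L'$ exists, take a maximal subpath of $P$ that contains its neighbors
and has no inner vertex with a neighbor in $L$. Every component attached to an
inner vertex of this subpath has all its neighbors on the subpath. So the ends
of the subpath separate $L'$ from $L$, a contradiction.
\end{proof}

As in the work on long cycles in~\cite{CY,Jackson}, our induction prescribes
edges, or more generally pairs of vertices, and adds up powers of the sizes of
several smaller graphs. An \emph{instance} $I=(G,\pi,\pi')$ consists of a
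$3$-connected graph and two $2$-element vertex sets, which may intersect or
coincide. The vertices of $\pi\cup\pi'$ are \emph{terminals}. A bond is
\emph{feasible} if it splits both $\pi$ and $\pi'$, and its \emph{value} is
the number of its edges other than $\pi$ and $\pi'$. Let $\beta(I)$ be the
largest value of a feasible bond. Two disjoint paths from $\pi$ to $\pi'$
extend to a feasible bond, which has at least three edges. So $\beta(I)\ge1$.

Let $(A,B)$ be feasible. A \emph{piece} of $(A,B)$ is a $2$-connected subgraph
$K$ of $G[B]$ with two specified vertices $u,v$, its \emph{ends}, such that no
other vertex of $K$ is a terminal or is incident with an edge of $G[B]$
outside $K$. We allow $u=v$. Form $K^+$ from $K$ by adding a vertex $r$
adjacent to $u$, to $v$, and to every vertex of $K$ with a neighbor in $A$.
Put $I_K=(K^+,\{r,u\},\{r,v\})$.

\begin{lemma}\label{lem:pieces}
If $K_1,\dots,K_m$ are edge-disjoint pieces of a feasible bond of $I$, then
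each $I_{K_i}$ is an instance and $\beta(I)\ge\sum_i\beta(I_{K_i})$. Moreover
$|V(K_i^+)|\le|V(G)|$, and this inequality is strict if $m\ge2$.
\end{lemma}

\begin{proof}
Deleting $r$ and one other vertex leaves $K_i^+$ connected. If
$y,z\in V(K_i)$, then each component of $K_i-\{y,z\}$ contains a neighbor of
$r$, since otherwise $\{y,z\}$ separates it from $A$ in $G$. Thus $K_i^+$ is
$3$-connected. Each piece has a vertex that is not an end, and such a vertex
lies in no other piece. This gives the statement on orders.

Take a feasible bond $(A_i,B_i)$ of largest value in each $I_{K_i}$, with
$r\in A_i$, and move all the sets $A_i-\{r\}$ from $B$ to $A$. Every component
of a moved set has a neighbor in $A$. Each $K_i[B_i]$ is connected and
contains the ends of $K_i$. So we obtain a bond, and it is feasible because no
terminal was moved. Each edge counted in $\beta(I_{K_i})$ gives an edge of the
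new bond at a non-end vertex of $K_i$, either in $K_i$ or leading to $A$.
These edges are distinct, and each has an end that is not a terminal.
\end{proof}

Pieces will usually come from blocks. Let $(A,B)$ be feasible, and let $B'$ be
the vertex set of a connected union of blocks of $G[B]$ containing the one or
two terminals in $B$. Each component of $G[B]-B'$ has just one neighbor in
$B'$, and therefore has a neighbor in $A$. Hence $(V(G)-B',B')$ is a feasible
bond; we say that we \emph{trim} $B$ to $B'$. By trimming to a minimal union
containing the terminals and the required blocks, we obtain the following.
\begin{itemize}
\item[(T1)] Every $2$-connected block of $G[B]$ is a piece of a feasible bond.
If $B$ contains only one terminal, its ends can be taken equal.
\item[(T2)] If $B$ contains only one terminal, any two $2$-connected blocks of
$G[B]$ are pieces of a common feasible bond.
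\end{itemize}

The next lemma gives a second way to add the values of smaller instances.

\begin{lemma}\label{lem:link}
Let $G$ be $3$-connected and let $d,b>0$. Suppose that $\beta\ge b$ for every
instance whose graph has fewer vertices than $G$ and cycle rank at least $d$.
If $G$ contains disjoint subdivisions $J_1,J_2$ of $3$-connected graphs with
$\mu(J_1),\mu(J_2)\ge d$, then $\beta(G,\pi,\pi)\ge2b$ for every pair $\pi$.
\end{lemma}

\begin{proof}
Among such subgraphs choose $J_1,J_2$ with $\mu(J_1)+\mu(J_2)$ maximum. Call a
set of vertices of $J_i$ \emph{flat} if it lies on one segment. Two flat sets
with two common vertices have a flat union.

\step{Step 1.}\emph{Let $J\in\{J_1,J_2\}$, and let $\pi_1,\pi_2$ be pairs in
$V(J)$ that are equal or whose union is not flat. Then $J$ has a bond that
splits both pairs and has at least $b$ edges other than $\pi_1,\pi_2$.}

While one of the pairs lies on no segment, add it as an edge. By (F1) we
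obtain a subdivision of a $3$-connected graph $J^*$, with each $\pi_i$ on a
segment $S_i$. Each segment is an added edge or part of a segment of $J$, so
$S_1\ne S_2$ unless $\pi_1=\pi_2$. Apply the hypothesis to $J^*$, prescribing
the edges that correspond to $S_1$ and $S_2$. Lift the resulting bond to the
subdivision, cutting $S_i$ between the two vertices of $\pi_i$. The added
edges are cut, so deleting them leaves both sides connected. This is the
required bond.

\step{Step 2.}\emph{There are disjoint $J_1$--$J_2$ paths $Q_1,Q_2,Q_3$, with
ends $a_i\in V(J_1)$ and $b_i\in V(J_2)$, such that neither $\{a_1,a_2,a_3\}$
nor $\{b_1,b_2,b_3\}$ is flat.}

Take three disjoint $J_1$--$J_2$ paths, and suppose that $a_1,a_2,a_3$ lie on
a segment $S$. Delete the ends of $S$ from $G$, and take a shortest path $Q$
from $V(J_1)-V(S)$ to the set consisting of $V(J_2)$ and the inner vertices of
$S$. By (F1) and maximality, $Q$ ends in $J_2$, say at $b_0$.

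If $Q$ meets one of the three paths, let $Q_i$ be the first that it meets, and
replace the initial part of $Q_i$ by that of $Q$. This does not change the
ends in $J_2$. Otherwise replace one of the three paths by $Q$. If
$\{b_1,b_2,b_3\}$ is not flat, then $\{b_0,b_1,b_2\}$ or $\{b_0,b_1,b_3\}$ is
not flat, so the replacement can preserve this property. In either case the
new ends in $J_1$ do not form a flat set, since exactly two lie on $S$. Repeat
with $J_1,J_2$ interchanged if necessary.

\step{Step 3.}Let $\pi=\{y,z\}$. Take two disjoint paths from $\pi$ to
$J_1\cup J_2\cup Q_1\cup Q_2\cup Q_3$, each meeting this union only at its
last vertex, and contract them. Contract each $Q_i$ to an edge $a_ib_i$,
keeping $y$ and $z$ distinct. Now $y,z\in V(J_1\cup J_2)$. It suffices to find
disjoint connected sets containing $y$ and $z$, joined by at least $2b$ edges
of $J_1\cup J_2$ other than $yz$.

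Suppose that $y$ and $z$ lie in the same subgraph, say $J_1$. By Step 2 there
are $i\ne j$ such that $\{y,z,a_i,a_j\}$ is not flat. Apply Step 1 to $J_1$
with $\{y,z\}$ and $\{a_i,a_j\}$, and to $J_2$ with both pairs equal to
$\{b_i,b_j\}$. The edges $a_ib_i$ and $a_jb_j$ join the four sides into the
required two sets.

Otherwise we may assume that $y\in V(J_1)$ and $z\in V(J_2)$. For an ordered
pair $(i,j)$ of distinct indices, consider the pairs $\{y,a_j\},\{a_i,a_j\}$
in $J_1$ and $\{z,b_i\},\{b_i,b_j\}$ in $J_2$. Step 1 applies in $J_1$ for all
but at most two of the six choices. Indeed, if $y=a_h$ then only $j=h$ is
excluded; and if $y$ is none of the $a_h$, then $\{y,a_i,a_j\}$ is flat for at
most one unordered pair $\{i,j\}$. The same holds in $J_2$, so some choice
works in both. Join the two bonds along $a_ib_i$ and $a_jb_j$. One resulting
set contains $y,a_i,b_i$, and the other contains $z,a_j,b_j$.
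\end{proof}

\begin{theorem}\label{thm:bond}
Every instance satisfies $\beta(G,\pi,\pi')\ge\frac12\mu(G)^{1/16}$.
\end{theorem}

\begin{proof}
Let $I_0$ be a counterexample whose graph $G_0$ has fewest vertices, and put
$d=2^{-16}\mu(G_0)$. Then $1\le\beta(I_0)<d^{1/16}$, so $d>1$. Call an
instance \emph{poor} if its graph has at most $|V(G_0)|$ vertices and
$\beta<d^{1/16}$. In a poor instance every feasible bond has size less than
$3d$, and $I_K$ is poor for every piece $K$ by Lemma~\ref{lem:pieces}. We
shall find a poor instance to which Lemma~\ref{lem:link} applies.

\step{Claim 1.}\emph{Let $K_1,\dots,K_m$ be edge-disjoint pieces of a feasible
bond in a poor instance. At most one has cycle rank at least $d$. If $D\ge d$
and all have cycle rank at most $D$, then $\sum_i\sqrt{\mu(K_i)}<2\sqrt D$,
and hence $\sum_i\mu(K_i)<4D$.}

This is clear if $m\le1$. If $m\ge2$, then Lemma~\ref{lem:pieces} and the
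choice of $I_0$ give $\sum_i\mu(K_i)^{1/16}<2d^{1/16}$. This proves the first
assertion. The second follows because
$(\mu(K_i)/D)^{1/2}\le(\mu(K_i)/D)^{1/16}$.

\step{Claim 2.}\emph{Let $(A,B)$ be a feasible bond in a poor instance with
graph $G$, and let $D\ge d$. The blocks of $G[B]$ of cycle rank at most $D$
have total cycle rank less than $8D$.}

For a block $K$ put $\lambda(K)=\mu(K)$ if $\mu(K)\le D$, and $\lambda(K)=0$
otherwise. Let $L$ be the chain of blocks between the two terminals in $B$; if
there is just one terminal, let $L$ be that vertex. After trimming to $L$, its
$2$-connected blocks, if any, are pieces. By Claim 1 they contribute less than
$4D$ to $\sum\lambda(K)$.

The other blocks form a rooted forest. Its roots are those meeting $L$, and
the parent of any other block is the next block on the way to $L$. Let $W(K)$
be the sum of $\lambda$ over $K$ and its descendants. Define the \emph{score}
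of a rooted subtree to be the sum of $\sqrt\lambda$ over its members having at
most one child in the subtree. We show by induction that each $K$ is the root
of a subtree of score at least $\sqrt{W(K)}$.

This is clear for a leaf. Otherwise let $W_1\ge W_2\ge\cdots$ be the values of
$W$ at the children, and put $s=\sum_{j\ge2}\sqrt{W_j}$. We can join $K$ to
the subtree found for its first child, or to those found for all its children.
One choice has score at least $\sqrt{W_1}+\max\{\sqrt{\lambda(K)},s\}$. The
square of this number is at least
\[
W_1+\lambda(K)+s\sqrt{W_1}\ \ge\ \lambda(K)+\sum_jW_j\ =\ W(K),
\]
which completes the induction.

Take such a subtree at each root of the forest, and trim to the union of $L$
and their blocks. Every block that makes a positive contribution to a score is
now a piece. By Claim 1 the scores sum to less than $2\sqrt D$. So the blocks
outside $L$ also contribute less than $4D$, proving Claim 2.

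\smallskip
Combining (T2), Claim 1, and Claim 2 with $D=d$ gives the following.
\begin{itemize}
\item[$(*)$] In a poor instance with $\pi=\pi'$, a side $B$ of a feasible bond
with $\mu(B)\ge8d$ has a block of cycle rank greater than $\mu(B)-8d$.
\end{itemize}

\step{Claim 3.}\emph{There is a poor instance $(G,\pi,\pi)$ with
$\mu(G)>256d$.}

In $I_0$ take two disjoint paths between the prescribed pairs. By
Lemma~\ref{lem:path} we may assume that one of them, $P$, is induced and has
connected complement $B$. The bond $(V(P),B)$ is feasible, and \eqref{eq:mu}
gives $\mu(B)>\mu(G_0)-3d\ge\mu(G_0)/2$. Claim 2 with $D=\mu(G_0)/16$ provides
a block $K$ with $\mu(K)>2^{12}d$. By (T1) we obtain a poor instance
$(K^+,\{r,u\},\{r,v\})$.

Repeat the argument in this instance, taking $P$ to be a $uv$-path avoiding
$r$. The block we find has cycle rank greater than $2^8d$. This time $r$ is
the only terminal outside $P$, so (T1) gives an instance with equal pairs.

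\smallskip
Fix the instance from Claim 3, and write $\pi=\{y,z\}$.

\step{Claim 4.}\emph{There is a feasible bond $(A,B)$ with
$\mu(A),\mu(B)>120d$.}

Start with $A=\{y\}$. While $|B|\ge2$, move to $A$ a vertex of $B-\{z\}$ that
has a neighbor in $A$ and is not a cutvertex of $G[B]$. Since $G$ is
$2$-connected, there is such a vertex in a suitable endblock of $G[B]$. Each
move increases $\mu(A)$ by less than $3d$, and at the end $\mu(A)>253d$. When
$\mu(A)$ first exceeds $120d$ it is less than $123d$, and \eqref{eq:mu} gives
$\mu(B)>130d$.

\step{Claim 5.}\emph{Each side of this bond contains a subdivision of a
$3$-connected graph of cycle rank at least $d$.}

By $(*)$ the side has a block $K$ with $\mu(K)>112d$. By (T1) we obtain a poor
instance $(K^+,\{r,x\},\{r,x\})$. Its bond $(\{r\},V(K))$ is feasible, so $r$
has degree less than $3d$.

Consider a $2$-separation $(K_1,K_2)$ of $K$, and let $v\ne x$ be one of the
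two common vertices. Lemma~\ref{lem:path} gives an induced $rv$-path $P$ in
$K^+-x$ such that $K^+-V(P)$ is connected. By \eqref{eq:mu} and $(*)$, the
graph $K^+-V(P)$ has a block of cycle rank greater than $\mu(K)-11d$. This
block is a $2$-connected subgraph of $K-v$, so it lies in $K_1$ or in $K_2$.
Since $\mu(K_1)+\mu(K_2)=\mu(K)-1$, one side of the separation has cycle rank
less than $11d$.

Decompose $K$ as in (F2). Each edge of the tree gives a $2$-separation; direct
it away from a side of cycle rank less than $11d$. Let $T$ be the torso at a
node with no outgoing edge. Let $H_1,\dots,H_s$ be the far sides of the
separations at this node, where $H_j$ meets the bag in $\{u_j,v_j\}$ and the
edge $u_jv_j$ is omitted from $H_j$. Then $\mu(H_j)<11d$, the graph $K$
contains a subdivision of $T$, and counting vertices and edges gives
\[
\mu(K)\le\mu(T)+s+\sum_j\mu(H_j).
\]
The sets $V(H_j)-\{u_j,v_j\}$ are disjoint, and each contains a neighbor of
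$r$ because $K^+$ is $3$-connected. Hence $s<3d$. At most one of these sets
contains $x$. For every other $j$, the blocks of $H_j$ form a chain from $u_j$
to $v_j$, and the $2$-connected ones are pieces of $(\{r\},V(K))$. By Claim 1
with $D=11d$, all these pieces together have cycle rank less than $44d$.
Therefore $\mu(T)>112d-3d-11d-44d>d>1$. In particular $T$ is not a cycle, so
it is $3$-connected. This proves Claim 5.

\smallskip
By Claim 5 and the choice of $I_0$, Lemma~\ref{lem:link} applies to $G$ with
$b=\frac12d^{1/16}$. It gives $\beta(G,\pi,\pi)\ge d^{1/16}$, although this
instance is poor.
\end{proof}

We shall use the theorem in the following rooted form.

\begin{corollary}\label{cor:rooted}
Let $G$ be $3$-connected, let $k\ge1$, and let $T\subseteq V(G)$ satisfy
$|T|\ge2(6k^2)^{16}$. Then $G$ has a bond and $k$ disjoint, possibly trivial,
paths from $T$ to its boundary.
\end{corollary}

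\begin{proof}
Among the $3$-connected minors of $G$ in which the vertices of $T$ lie in
distinct branch sets, choose $G'$ with fewest edges. Call a vertex of $G'$ a
\emph{root} if its branch set meets $T$. Let $uv$ be an edge with $u$ not a
root. By minimality $G'/uv$ is not $3$-connected, so by (F3)
$G'\backslash uv$ is a subdivision of a $3$-connected graph. Suppressing its
vertices of degree $2$ contradicts minimality unless $v$ is a root of degree
$3$ in $G'$.

Thus a bond of $G'$ with $h$ roots on its boundary has size at most
$\binom h2+3h\le3h^2$. Since $\mu(G')>|V(G')|/2\ge|T|/2$,
Theorem~\ref{thm:bond} gives a bond of size at least $3k^2$, and so $h\ge k$.
Extend it to a bond of $G$, and take the paths inside the branch sets of these
roots.
\end{proof}

\subsection{Finding strips}

Throughout this subsection $G$ is an unweighted $3$-connected
$K_{2,t}$-minor-free graph. The first two lemmas are quantitative forms of
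ideas in~\cite[Sections 3 and 4]{Ding}.

\begin{lemma}\label{lem:alt}
Let $P$ be a path with at least $tm^2k$ marked vertices, where $m,k\ge1$, and
let $\mathcal C$ be a family of at most $m$ disjoint connected sets avoiding
$P$. Then some subpath of $P$ has at least $k$ marked vertices and has
neighbors in at most one member of $\mathcal C$.
\end{lemma}

\begin{proof}
Repeatedly cut off the shortest initial subpath that has neighbors in two
members of $\mathcal C$. Each pair of members occurs fewer than $t$ times, or
there is a $K_{2,t}$ minor. So the number $j$ of subpaths cut off is less than
$tm^2$. Deleting their last vertices from $P$ leaves at most $j+1$ subpaths,
each with neighbors in at most one member. If each had fewer than $k$ marked
vertices, then $P$ would have at most $j+(j+1)(k-1)<tm^2k$.
\end{proof}

A \emph{thread} in a side $A$ of a bond is an induced path of $G[A]$ all of
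whose vertices have degree $2$ in $G[A]$.

\begin{lemma}\label{lem:threads}
For every bond $(A,B)$, the set $Y$ of boundary vertices in $A$ can be
partitioned into $O(t^4)$ parts, each a single vertex or the vertex set of a
thread.
\end{lemma}

\begin{proof}
Define a graph $F$ on $Y$ by joining two vertices when they are the ends of a
path of $G[A]$ with no inner vertex in $Y$. Then $F$ is connected. No subtree
of $F$ has $t$ or more leaves. Otherwise its non-leaves, together with the
inner vertices of the paths representing its edges, form a connected set
adjacent to every leaf, and $B$ is a second such set.

Thus $F$ has maximum degree less than $t$, and fewer than $t$ vertices of
degree $1$. It also has fewer than $t^3$ vertices of degree at least $3$.
Otherwise $t$ of them have disjoint closed neighborhoods, and their stars
extend to a spanning tree with more than $t$ leaves.

If $|Y|\le3$, use single vertices. If $F$ is a longer cycle, use one vertex
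and the remaining path. Otherwise the vertices of degree $2$ in $F$ induce
$O(t^4)$ paths. Use those paths that have at least three vertices, and make
every other vertex a part by itself.

A vertex $y$ on one of the chosen paths has degree $2$ in $F$ and lies in no
triangle of $F$. Each component of $G[A]-Y$ has at least three neighbors in
$G$, and they form a clique of $F$. Hence $y$ has no neighbor in $A-Y$, and
its neighbors in $A$ are exactly its two neighbors in $F$. So the chosen paths
are threads.
\end{proof}

\begin{lemma}\label{lem:nine}
There is an integer $k=O(t^{36})$, depending only on $t$, such that among any
$k$ boundary vertices of a bond of $G$, some nine lie in one strip of $G$.
\end{lemma}

\begin{proof}
Let the bond be $(A,B)$. Partition the boundary on each side into at most
$m=O(t^4)$ parts by Lemma~\ref{lem:threads}, and put
\[
\ell=100t^2,\qquad k_2=tm^2\ell,\qquad k_1=81tk_2^2,\qquad k=2tm^3k_1 .
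\]
Mark the $k$ given vertices. Some part, say a thread $P$ in $A$, contains at
least $tm^2k_1$ of them. By Lemma~\ref{lem:alt}, a subpath $P'$ of $P$ has at
least $k_1$ marked vertices and has all its neighbors in $B$ in a single part
$Q$. For each marked vertex of $P'$ choose a neighbor in $Q$.

Suppose that some $q$ is chosen by $81t$ vertices. Apply Lemma~\ref{lem:alt}
to $P'$ with only those vertices marked, using $\{q\}$ and the at most two
components of $Q-q$. We obtain a subpath with nine marked vertices whose only
neighbor in $B$ is $q$. Together with $q$ it forms the required strip, a fan.

Otherwise $Q$ is a thread and at least $k_2^2$ distinct vertices are chosen.
By the Erd\H os--Szekeres theorem, after reversing $Q$ if necessary, we have a
matching of $k_2$ chosen edges whose ends occur in the same order on $P$ and
$Q$. Apply Lemma~\ref{lem:alt} to $Q$, marking the ends of this matching and
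using the parts in $A$. We obtain matching edges $x_1y_1,\dots,x_\ell y_\ell$,
in order and with each $x_i$ one of the given vertices, such that all
neighbors of $Q[y_1,y_\ell]$ in $A$ lie on $P$. All neighbors of
$P[x_1,x_\ell]$ in $B$ lie on $Q$. Call the edges between $P$ and $Q$ rungs.

For $0\le i\le\ell$, let \emph{cell} $i$ consist of the vertices $p$ of $P$
with $x_i\le p<x_{i+1}$ and the vertices $q$ of $Q$ with $y_i\le q<y_{i+1}$,
ignoring conditions with an undefined term. The \emph{span} of a wide crossing
is the smallest interval of indices containing the cells of its four ends. By
Lemma~\ref{lem:cross}(ii), no $t$ spans are pairwise disjoint. As the spans
are intervals, some set $X$ of fewer than $t$ indices meets them all.

A rung \emph{passes gap $h$} if it joins a cell of index at most $h$ to a cell
of index greater than $h$. Suppose that such a rung has its end on $P$ in cell
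$i\ge1$. Through this rung and $x_iy_i$, the part of $P$ in cell $i$ is
adjacent to both of the paths into which the gap divides $Q$. This can happen
for fewer than $t$ values of $i$. By symmetry, fewer than $2t$ of the cells
$1,\dots,\ell$ contain an end of a rung passing gap $h$.

Call one of the cells $1,\dots,\ell-1$ \emph{dirty} if its index is in $X$, or
if it contains an end of a rung passing gap $h-1$ or $h$ for some $h\in X$.
There are fewer than $5t^2$ dirty cells. So there are thirteen consecutive
cells in this range, say $a-2,\dots,a+10$, none of which is dirty. They
contain no wide crossing, since its span would miss $X$. By
Lemma~\ref{lem:cross}(i) they induce a graph $H(\omega)$.

A rung between cells $i$ and $j\ge i+3$ forms a wide crossing with
$x_{i+1}y_{i+1}$, with span $[i,j]$. It therefore passes gap $h-1$ or $h$ for
some $h\in X$, and has no end in our thirteen cells. Consequently $H(\omega)$
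contains every edge of $G$ incident with a vertex of
$U=P[x_a,x_{a+8}]\cup Q[y_a,y_{a+8}]$. Take the factor of $\omega$ that begins
with the letter creating $x_ay_a$ and ends with the letter creating
$x_{a+8}y_{a+8}$. Its interior vertices lie in $U$, so it defines a strip of
$G$. This strip contains $x_a,\dots,x_{a+8}$.
\end{proof}

We need two facts about treewidth. A $K_{2,t}$-minor-free graph has treewidth
at most $2t-2$~\cite{BLTT}. In a graph of treewidth less than $w$, a family of
connected sets with no $N$ pairwise disjoint members can be met by a set of at
most $wN$ vertices~\cite{RS}.

\begin{theorem}\label{thm:decomp}
There is an absolute constant $C_0$ such that every $3$-connected
$K_{2,t}$-minor-free graph has a family of at most $t^{C_0}$ independent
strips whose interiors contain all but at most $t^{C_0}$ of its vertices.
\end{theorem}

\begin{proof}
Call a connected set \emph{wild} if it is not contained in the interior of any
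strip. Take $k$ from Lemma~\ref{lem:nine} and put $N=2(6k^2)^{16}$. Suppose
that there are $N$ disjoint wild sets, and choose a vertex from each.
Corollary~\ref{cor:rooted} gives $k$ disjoint paths from chosen vertices to
the boundary of a bond. By Lemma~\ref{lem:nine}, nine of them end in one strip
$H$. For each of the nine, the union of the path and its wild set is
connected, meets $H$, and is not contained in the interior of $H$. It
therefore contains a corner. But a corner lies on at most one path and in at
most one of the wild sets, so the corners meet at most eight of these unions.
This is a contradiction.

Hence some set $Z$ with $3\le|Z|\le2tN$ meets every wild set. Each component
of $G-Z$ has at least two neighbors in $Z$, and two vertices of $Z$ are both
adjacent to fewer than $t$ components. So there are at most $t|Z|^2$
components.

Each component $L$ lies in the interior of a strip $H(\omega_L)$. Remove from
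$\omega_L$ the at most $2|Z|$ letters that create a rail edge incident with
$Z$. This leaves at most $2|Z|+1$ factors, possibly empty. Their strips cover
$V(L)$, and their nontrivial rails avoid $Z$. Keep those strips that have an
interior vertex in $L$. In a kept strip the rail through that vertex lies in
$L$. The vertex has degree at least $3$ and so meets a rung. Hence the other
rail either lies in $L$ or is a single vertex of $Z$.

Thus a strip kept for $L$ has its interior in $L$, has all its vertices in
$V(L)\cup Z$, and has no edge with both ends in $Z$. It follows that all the
kept strips are independent. A vertex interior to none of them lies in $Z$ or
is a corner of one of the factors. The number of strips and the number of such
vertices are both $O(t|Z|^3)$, which is polynomial in $t$.
\end{proof}

\subsection{Characterization of $3$-connected graphs}

\begin{theorem}\label{thm:main3}
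There is an absolute constant $C$ such that, for every $t\ge3$, a
$3$-connected weighted graph is $t$-free if and only if it is an expansion of
a $t$-free template with at most $t^C$ vertices.

In particular, a $3$-connected graph is $K_{2,t}$-minor-free if and only if it
is an expansion of an unweighted $K_{2,t}$-minor-free template with at most
$t^C$ vertices.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:expand} gives sufficiency. For necessity, let $G$ be
$3$-connected and $t$-free, and apply Theorem~\ref{thm:decomp} to its
underlying graph.

Consider one of the resulting strips. Call an occurrence of $\lr$ or $\lx$
\emph{bad} if it creates an edge that has positive weight in $G$. Switch the
rails at each $\lx$ having a rail edge of positive weight. We obtain two
disjoint paths such that every bad letter has an edge of positive weight
between them. Auxiliary vertices of these edges are adjacent to both paths, so
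there are fewer than $t$ bad letters. Cut the word at the bad letters, and
record the weights of the remaining rail edges as subscripts. Doing this for
every strip gives at most $t^{C_0+1}$ independent strips of the weighted graph
$G$, covering all but at most $t^{C_0}$ vertices.

For each of these strips $H(\omega)$, factorize $\omega$ as in
Lemma~\ref{lem:simon}. Whenever $\phi_i$ contains a letter other than $\lr$,
replace it by $\zeta_\Gamma$, where $\Gamma$ is its set of letters, and
designate the new strip. No parallel edges arise, since no edge of
$H(\zeta_\Gamma)$ joins two corners. The new word $\omega^*$ has length
$O(t^{51})$ and satisfies $\Sub(\omega^*)=\Sub(\omega)$. By
Lemma~\ref{lem:replace}, the graph remains $t$-free when $H(\omega)$ is
replaced by $H(\omega^*)$. We end with a $t$-free template on $O(t^{C_0+52})$
vertices, and $G$ is an expansion of it. If all weights in $G$ are $0$, the
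same is true in the template.
\end{proof}

\section{The $2$-connected case}\label{sec:2}

Weights record how much the far side of a $2$-separation can contribute to a
minor. For a graph $M$ with specified vertices $x,y$, let $\rho(M)$ be the
largest $k\ge0$ such that $M$ has a model of $K_{2,k}$ with $x$ red and $y$
blue. The first lemma is a restatement of~\cite[Lemma 3.1]{EMOT}.

\begin{lemma}\label{lem:glue}
Let $M_1,M_2$ be graphs whose intersection consists of an edge $xy$ and its
ends. Then $\rho(M_1\cup M_2)=\rho(M_1)+\rho(M_2)$. The union is
$K_{2,t}$-minor-free if and only if $M_1$ and $M_2$ are $K_{2,t}$-minor-free
and $\rho(M_1)+\rho(M_2)<t$.
\end{lemma}

\begin{proof}
A model with $x$ red and $y$ blue splits into such models in $M_1$ and $M_2$,
and conversely two such models combine. It remains to consider a model of
$K_{2,t}$ in which one color class, say $R_2$, avoids $\{x,y\}$. We may assume
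that $R_2\subseteq V(M_1)$, and then $S\subseteq V(M_1)$. Since $t\ge3$, some
vertex of $S$ is neither $x$ nor $y$, so $R_1$ meets $M_1$. The edge $xy$ can
take the place of any route through $M_2$, so $(R_1\cap V(M_1),R_2;S)$ is a
model in $M_1$.
\end{proof}

Let $G_1,G_2$ be $2$-connected weighted graphs whose intersection consists of
an edge $xy$ and its ends. Suppose that $xy$ has weight $w_i$ in $G_i$, where
$w_1+w_2\ge t-1$. A \emph{$t$-sum} of $G_1$ and $G_2$ is their union, with
$xy$ given the weight
\[
w=w_1+w_2-(t-1).
\]
If $w=0$, the edge $xy$ may also be deleted.

\begin{lemma}\label{lem:sum}
A $t$-sum of $t$-free graphs is $t$-free. Conversely, a $2$-connected $t$-free
weighted graph with a $2$-separation is a $t$-sum of two $2$-connected
$t$-free weighted graphs with fewer vertices.
\end{lemma}

\begin{proof}
Given $G_1$ and $G_2$, let $L_i$ be $\widehat{G_i}$ without the auxiliary
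vertices of $xy$, and put $\rho_i=\rho(L_i)$. By Lemma~\ref{lem:glue}, $G_i$
is $t$-free if and only if $L_i$ is $K_{2,t}$-minor-free and
$\rho_i+w_i\le t-1$. Likewise, the union with weight $w$ on $xy$ is $t$-free
if and only if both $L_i$ are $K_{2,t}$-minor-free and
$\rho_1+\rho_2+w\le t-1$. Adding the inequalities for $G_1$ and $G_2$ proves
the first assertion.

For the converse, let $G_1,G_2$ be the sides of a $2$-separation of $G$ on
$\{x,y\}$, each with the edge $xy$ included. Both are $2$-connected. Define
$L_i$ and $\rho_i$ as above, and let $w$ be the weight of $xy$ in $G$, or $0$
if this edge is absent. Each $L_i$ is a minor of $\widehat G$. Models with $x$
red and $y$ blue do not need the edge $xy$, so $\rho_1+\rho_2+w\le t-1$. Put
$w_1=\rho_2+w$ and $w_2=t-1-\rho_2$. Then $G_1$ and $G_2$ are $t$-free, and
$G$ is a $t$-sum of them.
\end{proof}

\begin{lemma}\label{lem:triangle}
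A triangle with weights $a\ge b\ge c$ is $t$-free if and only if
$a+\max\{b,1\}<t$.
\end{lemma}

\begin{proof}
We need only consider models in which no auxiliary vertex is colored. If all
three vertices of the triangle are colored, the largest possible size of $S$
is $a+b$. If only two are colored, it is $a+1$.
\end{proof}

We can now state the full result, with $C$ as in Theorem~\ref{thm:main3}.

\begin{theorem}[Characterization of $K_{2,t}$-minor-free graphs]\label{thm:main}
Let $t\ge3$. A graph is $K_{2,t}$-minor-free if and only if each of its blocks
on at least three vertices, with all weights $0$, can be built by repeated
$t$-sums from weighted graphs of the following two kinds:

(i) triangles with weights $a\ge b\ge c$ satisfying $a+\max\{b,1\}<t$;

(ii) $3$-connected expansions of $t$-free templates with at most $t^C$
vertices.
\end{theorem}

\begin{proof}
Since $K_{2,t}$ is $2$-connected, it is a minor of a graph only if it is a
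minor of a block. The graphs in (i) and (ii) are $t$-free by
Lemma~\ref{lem:triangle} and Theorem~\ref{thm:main3}, and $t$-sums preserve
this property by Lemma~\ref{lem:sum}. Conversely, a $2$-connected graph with
no $2$-separation is a triangle or is $3$-connected. The same three results
and induction on the number of vertices show that every $2$-connected $t$-free
weighted graph can be built as stated.
\end{proof}

For $t=4$, a triangle with weights $2,1,1$ can be summed along its heaviest
edge onto any edge of weight $1$. This creates two new edges of weight $1$, on
which the step can be repeated. In this way one recovers the substitution of
outerplanar graphs for subdividable edges in~\cite{EMOT}.

\section{Consequences}\label{sec:cons}

First, a $3$-connected graph on $n$ vertices has cycle rank greater than
$n/2$. Theorem~\ref{thm:bond} therefore gives the following improvement of the
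bound in~\cite{DDW}.

\begin{corollary}
In a $3$-connected graph on $n$ vertices, any two edges lie in a common bond
of size at least $\frac12(n/2)^{1/16}$.
\end{corollary}

Second, Chudnovsky, Reed and Seymour~\cite{CRS} bounded the number of edges of
a $3$-connected $K_{2,t}$-minor-free graph by $5n/2+c(t)$, with $c(t)$ not
explicit. We can take $c(t)$ to be a polynomial.

\begin{corollary}
A $3$-connected $K_{2,t}$-minor-free graph on $n$ vertices has at most
$5n/2+t^{O(1)}$ edges.
\end{corollary}

\begin{proof}
Use the strips of Theorem~\ref{thm:decomp}. At most $t^{2C_0}$ edges lie
outside them. A letter other than $\lr$, together with a following $\lr$ if
there is one, adds one vertex and at most two edges, or two vertices and at
most five edges. So a strip with $j$ interior vertices has at most
$\frac52(j+2)+1$ edges. Sum over the at most $t^{C_0}$ strips.
\end{proof}

Third, we obtain a polynomial bound in the theorem of Bousquet, Pierron and
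Wesolek~\cite{BPW}. Two vertices are \emph{twins} if their closed
neighborhoods are equal.

\begin{corollary}
A $3$-connected $K_{2,t}$-minor-free graph with minimum degree at least $5$
and no twins of degree $5$ has at most $t^{O(1)}$ vertices. The same bound
holds for every $5$-connected $K_{2,t}$-minor-free graph.
\end{corollary}

\begin{proof}
Consider the word of a strip, ignoring the letters $\lr$. A factor $\lx\lx$
gives a vertex of degree $4$ or twins of degree $5$. Each of $\lp_0\lp_0$,
$\lp_0\lx$, $\lx\lp_0$ and $\lp_0\lqq_0\lp_0$ gives a vertex of degree at most
$4$, as do the factors obtained by interchanging the rails. Every word of
length $3$ over $\{\lp_0,\lqq_0,\lx\}$ contains one of these factors. So every
strip has at most six vertices, and Theorem~\ref{thm:decomp} gives the bound.
Finally, a $5$-connected graph on more than six vertices has no twins of
degree $5$, since their four common neighbors would form a cut.
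\end{proof}

We finish by showing that templates of linear size do not suffice.

\begin{proposition}
The constant $C$ in Theorem~\ref{thm:main3} is at least $\log_23$.
\end{proposition}

\begin{proof}
Starting from $K_4$, replace every vertex by a triangle, and repeat this any
number of times. The result is a $3$-connected cubic planar graph $G$ with no
$4$-cycle; let $n$ be its order. Its dual is obtained from $K_4$ by repeatedly
inserting a vertex in every face, and has circumference $O(n^{\log_32})$ by
Moon and Moser~\cite{MM}. So every bond of $G$ has size $O(n^{\log_32})$. A
$K_{2,t}$ minor gives a bond of size at least $t$, so $G$ is
$K_{2,t}$-minor-free for some $t=O(n^{\log_32})$.

The word of a strip of $G$ contains no $\lx$, and each interior vertex meets
exactly one rung. Two consecutive rungs that both avoid the corners would
therefore lie on a $4$-cycle. At most $12$ rungs meet corners, so the strip
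has at most $25$ rungs and at most $50$ interior vertices. Each
$H(\zeta_\Gamma)$ has at least $49$ interior vertices. Hence any template with
expansion $G$ has at least $n/2$ vertices. Thus $t^C\ge n/2$ for arbitrarily
large $n$, which forces $C\ge\log_23$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} D.~W. Barnette and B. Gr\"unbaum, On Steinitz's theorem concerning
convex $3$-polytopes and on some properties of planar graphs, in \emph{The
Many Facets of Graph Theory}, Lecture Notes in Math. 110, Springer, 1969.

\bibitem{Bixby} R.~E. Bixby, A simple theorem on $3$-connectivity,
\emph{Linear Algebra Appl.} 45 (1982).

\bibitem{BLTT} H.~L. Bodlaender, J. van Leeuwen, R. Tan and D.~M. Thilikos, On
interval routing schemes and treewidth, \emph{Inform. and Comput.} 139 (1997).

\bibitem{BPW} N. Bousquet, T. Pierron and A. Wesolek, A note on highly
connected $K_{2,\ell}$-minor free graphs, arXiv:2301.02133.

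\bibitem{CY} G. Chen and X. Yu, Long cycles in $3$-connected graphs,
\emph{J. Combin. Theory Ser. B} 86 (2002).

\bibitem{CRS} M. Chudnovsky, B. Reed and P. Seymour, The edge-density for
$K_{2,t}$ minors, \emph{J. Combin. Theory Ser. B} 101 (2011).

\bibitem{Ding} G. Ding, Graphs without large $K_{2,n}$-minors,
arXiv:1702.01355.

\bibitem{DDW} G. Ding, S. Dziobiak and H. Wu, Large $W_k$- or $K_{3,t}$-minors
in $3$-connected graphs, \emph{J. Graph Theory} 82 (2016).

\bibitem{Duarte} G.~L. Duarte, D. Lokshtanov, L.~L.~C. Pedrosa, R.~C.~S.
Schouery and U.~S. Souza, Computing the largest bond of a graph,
arXiv:1910.01071.

\bibitem{EMOT} M.~N. Ellingham, E.~A. Marshall, K. Ozeki and S. Tsuchiya, A
characterization of $K_{2,4}$-minor-free graphs, \emph{SIAM J. Discrete Math.}
30 (2016); arXiv:1409.4632.

\bibitem{Flynn} M. Flynn, \emph{The largest bond in $3$-connected graphs},
thesis, University of Mississippi, 2017.

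\bibitem{Jackson} B. Jackson, Longest cycles in $3$-connected cubic graphs,
\emph{J. Combin. Theory Ser. B} 41 (1986).

\bibitem{MYG} E.~A. Marshall, L. Yepremyan and Z. Gaslowitz, The
characterization of planar, $4$-connected, $K_{2,5}$-minor-free graphs,
arXiv:1507.06800.

\bibitem{MM} J.~W. Moon and L. Moser, Simple paths on polyhedra,
\emph{Pacific J. Math.} 13 (1963).

\bibitem{OC} K.~M. O'Connell, \emph{Characterisation and Hamiltonicity of
$K_{1,1,t}$-minor-free graphs: a fan-based approach}, Ph.D. dissertation,
Vanderbilt University, 2018.

\bibitem{RS} N. Robertson and P.~D. Seymour, Graph minors. V. Excluding a
planar graph, \emph{J. Combin. Theory Ser. B} 41 (1986).

\bibitem{Simon} I. Simon, Piecewise testable events, in \emph{Automata Theory
and Formal Languages}, Lecture Notes in Comput. Sci. 33, Springer, 1975.

\bibitem{Sol} R.~W. Solava, \emph{On the fine structure of graphs avoiding
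certain complete bipartite minors}, Ph.D. dissertation, Vanderbilt University,
2019.

\bibitem{TutteD} W.~T. Tutte, How to draw a graph, \emph{Proc. London Math.
Soc.} (3) 13 (1963).

\bibitem{TutteC} W.~T. Tutte, \emph{Connectivity in Graphs}, University of
Toronto Press, 1966.

\end{thebibliography}

\end{document}
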